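\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}

\title{\bf Lower bounds for $t$-coverings by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2017 Horsley and Singh extended the inequalities of Fisher and of Ray-Chaudhuri and Wilson from designs to $t$-$(v,k,\lambda)$ coverings. They did so by decomposing the Gram matrix of a higher incidence matrix and finding a diagonally dominant submatrix in one of the summands. We give a short proof of their main bound which uses no matrices and consists of evaluating one sum of squares in two ways. Separately, we show that a trace argument yields, and strengthens, their two further bounds without any appeal to results on independent sets.
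\end{abstract}

\section{Introduction}

Let $t$, $v$, $k$ and $\lambda$ be positive integers with $t \leq k \leq v$. A \emph{$t$-$(v,k,\lambda)$ covering} $(V,\B)$ consists of a $v$-set $V$ and a multiset $\B$ of $k$-subsets of $V$, called \emph{blocks}, such that every $t$-subset of $V$ lies in at least $\lambda$ blocks. It is a \emph{design} if every $t$-subset lies in exactly $\lambda$ blocks. The \emph{covering number} $C_\lambda(v,k,t)$ is the least possible value of $|\B|$, with the convention that $C_\lambda(v,k,0)=\lambda$.

Write $b(Z)$ for the number of blocks containing a set $Z \subseteq V$. When $|Z| \leq t$, deleting $Z$ from each of these blocks produces a covering of the $(t-|Z|)$-subsets of $V \setminus Z$, and so
\begin{equation}\label{eq:derived}
b(Z) \geq C_\lambda(v-|Z|,k-|Z|,t-|Z|).
\end{equation}
Also, counting incidences shows that if every $s$-subset of $V$ lies in at least $b_s$ blocks, then $|\B| \geq \binom{v}{s}b_s/\binom{k}{s}$. We call this the \emph{counting bound}. These two facts underlie the classical bound of Sch\"onheim \cite{Sch}.

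For designs with large blocks more is true. Fisher \cite{Fis} showed that a $2$-design with $v>k$ has at least $v$ blocks, and Ray-Chaudhuri and Wilson \cite{RayWil} showed that a $2s$-design with $v \geq k+s$ has at least $\binom{v}{s}$ blocks. Proofs by incidence matrices were given by Bose \cite{Bos} and Wilson \cite{Wil} respectively. Horsley \cite{Hor} adapted Bose's proof to coverings with $t=2$, and Horsley and Singh \cite{HorSin} combined that work with Wilson's to treat all $t$. Their main result \cite[Theorem 6]{HorSin} states that, under certain numerical conditions, the counting bound can be replaced by
\[|\B| \geq \frac{\binom{v}{s}(b_s+1)}{\binom{k}{s}+1}.\]
They obtained two further bounds \cite[Theorems 15 and 18]{HorSin} using a theorem of Caro and Tuza \cite{CarTuz} on independent sets in multigraphs and a weighted variant of it from \cite{Hor}. For $t=2$, the independent set method was later refined by Franceti\'c, Herke and Horsley \cite{FraHerHor}.

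Our purpose is to give a simpler proof of the main result of \cite{HorSin}. Section~\ref{sec:strategy} describes the method and proves the one lemma that it requires, and Section~\ref{sec:basic} completes the proof. Section~\ref{sec:further} is a supplement, on which that proof does not depend. There we prove a theorem that implies both of the further bounds of \cite{HorSin}.

\section{Strategy and a preliminary result}\label{sec:strategy}

Given a covering $(V,\B)$ and a positive integer $s$, let $\V$ be the set of $s$-subsets of $V$. Throughout, $X$ and $Y$ denote members of $\V$, and a sum over $X,Y$ runs over all ordered pairs, including those with $X=Y$. Call a function $f:\V \to \mathbb{R}$ \emph{balanced} if $\sum_{X \subseteq B}f(X)=0$ for every block $B$.

If a covering has too few blocks, then there is a nonzero balanced function supported on the $s$-sets that lie in exactly $b_s$ blocks. We rule this out by summing $(f(X)+f(Y))^2$ over the pairs of $s$-sets in each block. Because $f$ is balanced, the sum can be evaluated exactly. Because its terms are nonnegative, it can also be bounded below by applying \eqref{eq:derived} to each term.

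The idea of comparing $|\B|$ with the number of $s$-sets lying in exactly $b_s$ blocks comes from \cite{Hor,HorSin}, and the expansion in Lemma~\ref{lem:setup}(b) is that of Wilson \cite{Wil}, as adapted in \cite{HorSin}. Sums of terms $(f(X)+f(Y))^2$ are familiar from the study of least eigenvalues of graphs (see \cite{DesRao}). Our contribution is to take such a sum over the blocks themselves. This one step replaces the decomposition of the Gram matrix, the computation of the row sums of its excess part, and the use of Gershgorin's theorem in \cite{HorSin}.

The following lemma also fixes the hypotheses and notation for the rest of the paper.

\begin{lemma}\label{lem:setup}
Let $t$, $v$, $k$, $\lambda$ and $s$ be positive integers with $2s \leq t<k<v$, and let $b_s,\ldots,b_{2s}$ be positive integers such that
\begin{itemize}[nosep]
\item[\rm(i)] $b_i \leq C_\lambda(v-i,k-i,t-i)$ for $s \leq i \leq 2s$; and
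\item[\rm(ii)] $a_j=\sum_{i=0}^j(-1)^{j-i}\binom{j}{i}b_{2s-i}$ is nonnegative for $0 \leq j \leq s$.
\end{itemize}
Put $N=\binom{v}{s}$, $K=\binom{k}{s}$ and $d=Kb_s-\sum_{i=0}^{s}\binom{s}{i}\binom{v-s}{s-i}b_{2s-i}$. Then, for a $v$-set $V$,
\begin{itemize}[nosep]
\item[\rm(a)] $\sum_Y b_{|X \cup Y|}=Kb_s-d$ for each $X \in \V$; and
\item[\rm(b)] $\sum_{X,Y} b_{|X \cup Y|}f(X)f(Y) \geq a_s\sum_X f(X)^2$ for each $f:\V \to \mathbb{R}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $\binom{s}{i}\binom{v-s}{s-i}$ sets $Y$ meet $X$ in exactly $i$ points. For (b), the linear map that sends $x^i$ to $b_{2s-i}$ for $0 \leq i \leq s$ sends $(x-1)^j$ to $a_j$. Applying it to $x^\ell=\sum_j\binom{\ell}{j}(x-1)^j$ with $\ell=|X \cap Y|$ gives
\begin{equation}\label{eq:newton}
b_{|X \cup Y|}=\sum_{J \subseteq X \cap Y}a_{|J|}.
\end{equation}
So the left side of (b) equals $\sum_{J} a_{|J|}\big(\sum_{X \supseteq J}f(X)\big)^2$, where $J$ runs over the subsets of $V$ of size at most $s$. Now discard the terms with $|J|<s$, which are nonnegative by (ii).
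\end{proof}

\section{The basic bound}\label{sec:basic}

\begin{theorem}[Horsley and Singh]\label{thm:main}
If the hypotheses of Lemma~\ref{lem:setup} hold and $d<a_s$, then
\[C_\lambda(v,k,t) \geq \left\lceil\frac{\binom{v}{s}(b_s+1)}{\binom{k}{s}+1}\right\rceil.\]
\end{theorem}

\begin{proof}
Suppose that a $t$-$(v,k,\lambda)$ covering $(V,\B)$ has $(K+1)|\B|<N(b_s+1)$. By \eqref{eq:derived} and (i), $b(X \cup Y) \geq b_{|X \cup Y|}$ for all $X$ and $Y$. In particular $b(X) \geq b_s$, so at most $\sum_X(b(X)-b_s)=K|\B|-Nb_s$ sets $X$ have $b(X) \neq b_s$. Asking that $f$ be balanced and vanish on these sets imposes at most $(K+1)|\B|-Nb_s<N$ homogeneous linear equations on $N$ unknowns. Hence there is such an $f$ with $\sum_X f(X)^2=1$.

Since $f$ is balanced, $\frac12\sum_{X,Y \subseteq B}(f(X)+f(Y))^2=K\sum_{X \subseteq B}f(X)^2$ for each block $B$. Summing over the blocks, and then using the two parts of Lemma~\ref{lem:setup} in turn, we have
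\begin{align*}
Kb_s=K\sum_X b(X)f(X)^2
&=\tfrac12\sum_{X,Y}b(X \cup Y)\big(f(X)+f(Y)\big)^2\\
&\geq\tfrac12\sum_{X,Y}b_{|X \cup Y|}\big(f(X)+f(Y)\big)^2\\
&=Kb_s-d+\sum_{X,Y}b_{|X \cup Y|}f(X)f(Y)\\
&\geq Kb_s-d+a_s.
\end{align*}
This contradicts $d<a_s$.
\end{proof}

Theorem~\ref{thm:main} contains \cite[Theorem 6]{HorSin} in full. The quantities $a_j$ and $d$ are the same as there, and our hypotheses are theirs with two omitted. We do not require that $b_{2s}$ be at least the Sch\"onheim bound for $C_\lambda(v-2s,k-2s,t-2s)$, nor that
\begin{equation}\label{eq:extra}
b_i \geq \left\lceil\tfrac{v-i}{k-i}\,b_{i+1}\right\rceil \quad\text{for } s \leq i<2s.
\end{equation}

\section{Further bounds}\label{sec:further}

In this section we assume the hypotheses of Lemma~\ref{lem:setup}, take $(V,\B)$ to be a $t$-$(v,k,\lambda)$ covering, and write $a=a_s$. Setting $X=Y$ in \eqref{eq:newton} shows that $b_s \geq a_0+a>a$. Let $E$ be the matrix with nonnegative entries $e_{XY}=b(X \cup Y)-b_{|X \cup Y|}$, let $e_X=e_{XX}=b(X)-b_s$, and let $\V_i=\{X:e_X=i\}$. Since $\sum_Y b(X \cup Y)=Kb(X)$, Lemma~\ref{lem:setup}(a) shows that row $X$ of $E$ has sum $d+Ke_X$. For balanced $f$, Lemma~\ref{lem:setup}(b) gives
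\begin{equation}\label{eq:balanced}
f^T(aI+E)f \leq \sum_{X,Y}b(X \cup Y)f(X)f(Y)=\sum_{B \in \B}\Big(\sum_{X \subseteq B}f(X)\Big)^2=0.
\end{equation}

In place of independent sets we use the next lemma. It is an analogue for positive eigenvalues of the inequality of Fan and Hoffman \cite{FanHof}, which bounds the rank of a matrix below by the sum over its nonzero rows of $|m_{ii}|/\sum_j|m_{ij}|$.

\begin{lemma}\label{lem:trace}
Let $\cS \subseteq \V$ and let $M=(m_{XY})$ be a real symmetric matrix indexed by $\cS$, with nonnegative off-diagonal entries, such that $f^TMf \leq 0$ for every balanced $f$ supported on $\cS$. If $\rho_X>0$ and $\rho_X \geq \sum_{Y \in \cS} m_{XY}$ for each $X \in \cS$, then $|\B| \geq \sum_{X \in \cS}m_{XX}/\rho_X$.
\end{lemma}

\begin{proof}
Let $D$ be the diagonal matrix with entries $\rho_X$. For every $f:\cS \to \mathbb{R}$,
\[f^T(D-M)f \geq \tfrac12\sum_{X,Y \in \cS}m_{XY}\big(f(X)-f(Y)\big)^2 \geq 0.\]
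So the eigenvalues of $D^{-1/2}MD^{-1/2}$ are at most $1$, and the number $p$ of positive ones is at least the trace $\sum_{X \in \cS} m_{XX}/\rho_X$. Now $M$ is positive definite on a subspace of dimension $p$. This subspace contains no nonzero balanced function, so $p \leq |\B|$.
\end{proof}

As in \cite{HorSin}, the bounds are expressed in terms of
\[CB(\alpha,\beta)=\frac{N(b_s(\alpha-\beta)+\alpha)}{K(\alpha-\beta)+1}.\]
The weight $c$ in the proof below is borrowed from \cite[Section 6]{Hor}.

\begin{theorem}\label{thm:further}
Assume the hypotheses of Lemma~\ref{lem:setup}, and that $b_s<K$, $a \geq 1$ and $d \geq 0$. Let $d'=d+K-1$, $r=a+1+d'$ and $\beta=\frac{a+1}{r}$. Then $C_\lambda(v,k,t) \geq \lceil CB(\alpha,\beta)\rceil$ in each of the following cases.
\begin{itemize}[itemsep=1mm,topsep=1mm,parsep=0mm]
\item[\rm(a)] $\alpha=\frac{a}{a+d}$ and $K\alpha>b_s$.
\item[\rm(b)] $\alpha=1-\frac{d^2}{ar}$ and $d<a$.
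\item[\rm(c)] $\alpha=1$ and $dd'<a(a+1)$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\sum_X e_X=K|\B|-Nb_s$, it is enough to show that $\alpha \geq \beta$ and
\begin{equation}\label{eq:goal}
|\B| \geq \sum_X\big(\alpha-(\alpha-\beta)e_X\big).
\end{equation}

In case (a), Lemma~\ref{lem:trace} applies to $aI+E$ by \eqref{eq:balanced}, with $\rho_X=a+d+Ke_X$. Thus $|\B| \geq \sum_X\phi(e_X)$, where $\phi(x)=\frac{a+x}{a+d+Kx}$. Because $aK>a+d$, the function $\phi$ is decreasing and convex for $x \geq 0$. As $\phi(0)=\alpha$, $\phi(1)=\beta$ and each $e_X$ is a nonnegative integer, \eqref{eq:goal} follows.

For the other cases, note that $K \geq a+2$, so $d' \geq a+1$ and $r \geq 2(a+1)+d$. Hence in both cases $d<a$ and $\alpha \geq 1-\frac{d}{r} \geq 2\beta$. The terms of \eqref{eq:goal} with $e_X \geq 2$ are therefore at most $0$, and we need only show that $|\B| \geq \alpha|\V_0|+\beta|\V_1|$.

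Take $c$ with $\frac{d}{a}<c \leq 1$, and put $g_Y=\sum_{X \in \V_0}e_{XY}$ for $Y \in \V_1$. Let $M$ be the matrix indexed by $\cS=\V_0 \cup \V_1$ with
\[m_{XX}=a-\tfrac{d}{c} \ \ (X \in \V_0), \qquad m_{YY}=a+1-cg_Y \ \ (Y \in \V_1),\]
whose off-diagonal entries agree with those of $E$ on $\V_1 \times \V_1$ and are $0$ elsewhere. Use the inequality $2f(X)f(Y) \geq -\frac1cf(X)^2-cf(Y)^2$ for $X \in \V_0$ and $Y \in \V_1$, and the inequality $2f(X)f(Y) \geq -\frac1cf(X)^2-\frac1cf(Y)^2$ for $X,Y \in \V_0$. Since the rows of $E$ indexed by $\V_0$ have sum $d$, these give $f^TMf \leq f^T(aI+E)f$ for all $f$ supported on $\cS$. So Lemma~\ref{lem:trace} applies to $M$ by \eqref{eq:balanced}. For $X \in \V_0$ we take $\rho_X=m_{XX}>0$. For $Y \in \V_1$, the off-diagonal entries in row $Y$ of $E$ sum to $d'$, so $g_Y \leq d'$ and row $Y$ of $M$ has sum at most $r-(1+c)g_Y$.

In case (b), take $\rho_Y=r$ for $Y \in \V_1$. As $\sum_{Y \in \V_1} g_Y \leq d|\V_0|$, we obtain $|\B| \geq (1-\frac{cd}{r})|\V_0|+\beta|\V_1|$, and we let $c$ tend to $\frac{d}{a}$.

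In case (c), choose $c$ with $\frac{d}{a}<c<\frac{a+1}{d'}$. Then, for $Y \in \V_1$, we have $m_{YY}>0$ and
\[\tfrac{1}{\beta}m_{YY}=r-\big(c+\tfrac{cd'}{a+1}\big)g_Y \geq r-(1+c)g_Y.\]
So we may take $\rho_Y=\frac1\beta m_{YY}$, which gives $|\B| \geq |\V_0|+\beta|\V_1|$.
\end{proof}

We finish by checking that Theorem~\ref{thm:further} implies \cite[Theorems 15 and 18]{HorSin}. Those theorems assume $b_s<K$ and \eqref{eq:extra}. The latter gives $\binom{v-s}{s-i}b_{2s-i} \leq \binom{k-s}{s-i}b_s$, and hence $d \geq 0$ by Vandermonde's identity. They assert the bound $\lceil CB(\alpha_0,\beta_0)\rceil$ for the four pairs below. In each case $\alpha_0 \leq \alpha$ and $\beta_0 \leq \beta$ for the indicated part of Theorem~\ref{thm:further}.
\begin{itemize}
\item $\big(\frac{a+1}{2(d+1)},\frac{a+1}{2(d'+1)}\big)$ when $d \geq a \geq 1$. Use (a), noting that $(a-1)(d-a) \geq 0$ and $r \leq 2(d'+1)$.

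\item $\big(1-\frac{d^2}{2a(a+1)},\frac{a+2}{2(d'+1)}\big)$ when $d<a$. Use (b). Both inequalities follow from $d' \geq a+1$.

\item $\big(1,1-\frac{dd'}{a(a+1)}\big)$ when $\frac{a}{2} \leq d<a$ and $dd'<a(a+1)$. Use (c), noting that $\beta_0 \leq 1-\frac{d'}{2(a+1)} \leq 1-\frac{d'}{r}=\beta$.

\item $\big(1,\sqrt{x(a+2)}-\frac{x(d'+1)}{2}\big)$, where $x=\frac{d}{(a+1)(a-d)}$, when $d<\frac{a}{2}$ and $d(d'+1)^2<4(a+1)(a+2)(a-d)$. Use (c). The inequality of arithmetic and geometric means gives $\beta_0 \leq \frac{a+2}{2(d'+1)} \leq \beta$. It also gives $dd'<a(a+1)$, since for $d>0$ we have
\[d(d'+1)<2\sqrt{d(a+2)\cdot(a+1)(a-d)} \leq a(a+1)+d.\]
\end{itemize}
Now write
\[CB(\alpha,\beta)=\frac{N}{K}\Big(b_s+\frac{u}{u+w}\Big), \quad\text{where } u=K\alpha-b_s \text{ and } w=b_s+1-K\beta,\]
and define $u_0$ and $w_0$ likewise. Then $u \geq u_0$, and $w_0 \geq w>0$ because $K\beta<a+1 \leq b_s$. Also $u_0+w_0>0$, because $\alpha_0 \geq \beta_0$ (for the last three pairs, $\alpha_0 \geq \frac12 \geq \beta$). If $u_0 \leq 0$, then $CB(\alpha_0,\beta_0)$ is at most the counting bound. Otherwise $K\alpha>b_s$ and $CB(\alpha_0,\beta_0) \leq CB(\alpha,\beta)$, as required.

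The gain can be strict. For $3$-$(88,40,1)$ coverings, take $s=1$, $b_2=3$ and $b_1=7$, so that $a=4$ and $d=12$. Then \cite[Theorem 15]{HorSin} gives $\lceil 125/8\rceil=16$ blocks, whereas Theorem~\ref{thm:further}(a) gives $\lceil 847/52\rceil=17$.

\end{document}
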